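\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
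\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ar}{Ar}

\title{A 2-Categorical Quantum Toroidal Action on the Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Negu\c{t} and Zhao lifted the commutators of the quantum toroidal algebra to natural transformations between functors on the derived categories of Hilbert schemes of points on a surface. We compute all natural transformations which exchange two generators. It follows that the known ones are unique, and that their direction and the length of Zhao's filtration are optimal. We prove that these transformations are closed under taking mates and satisfy quadratic and braid relations of quiver Hecke type. For any number of generators in a half-plane, we extend them to a homotopy coherent cube. The proofs use dimension estimates for polygons of ideals and a weight computation in the categorified Hall algebra.
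\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Description of the Result}
Let $S$ be a smooth connected quasi-projective surface over $\mathbb{C}$, and put $\cM=\bigsqcup_n S^{[n]}$. The quantum toroidal algebra $U_{q_1,q_2}(\ddot{gl}_1)$ acts on the Grothendieck group of $\cM$ \cite{FT,SV,N1,N2}. Its generators $E_k,F_k$ act through the kernels
\begin{align*}
e_k&=\cL^k\cO_{S^{[n,n+1]}}\in D^b(S^{[n]}\times S^{[n+1]}\times S),\\
f_k&=\cL^{k-1}\cO_{S^{[n,n+1]}}[1]\in D^b(S^{[n+1]}\times S^{[n]}\times S),
\end{align*}
where $\cL$ is the tautological line bundle on the nested Hilbert scheme. The following is known about their commutators in the derived category.
\begin{itemize}
\item Negu\c{t} \cite{N2} constructed natural transformations between $e_ke_l$ and $e_le_k$.
\item Let $m=k+l$. Zhao \cite[Theorem 1.1]{Z1} constructed a morphism $f_le_k\to e_kf_l$ for $m>0$, and one in the opposite direction for $m<0$. Its cone is filtered by $|m|$ objects pushed forward from the diagonal. For $m=0$ he proved $f_le_k\cong e_kf_l\oplus\cO_\Delta[1]$.
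\item Zhao \cite{Z2} extended this to stable sheaves of higher rank.
\end{itemize}
These theorems give natural transformations but no relations among them, and a $2$-categorical version is left open in \cite[Remark 1.3]{Z1}. In this paper we classify the transformations, prove the relations, and construct the higher homotopies.

Call $e_k$ and $f_k$ \emph{letters}, and assign to them the vectors $(1,k)$ and $(-1,k)$. Let $\langle a,b\rangle$ be minus the determinant of the vectors of $a$ and $b$:
\[
\langle e_k,e_l\rangle=k-l,\qquad \langle f_k,f_l\rangle=l-k,\qquad \langle f_l,e_k\rangle=-\langle e_k,f_l\rangle=k+l.
\]
Put $e_k^*=f_{-k}$ and $f_k^*=e_{-k}$. Both adjoints of $a$ are $a^*$, up to a shifted line bundle from $S$.

A \emph{word} $w=a_1\cdots a_N$ is a kernel on $\cM\times\cM\times S^N$. The coordinate $x_i$ of $S^N$ stays attached to $a_i$ when the word is reordered. We fix the source component $S^{[j]}$, and let $n$ be $j$ minus the number of letters of type $f$. We write $\Hom_U$ for morphisms of kernels over an open set $U\subset S^N$.

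Where the $x_i$ are distinct, any two orderings $w,w'$ are canonically isomorphic. There a morphism in $\Hom_U(w,w')$ is this isomorphism multiplied by a regular function on $S^{(n)}\times U$, where $S^{(n)}$ is the symmetric product. We call this function the \emph{symbol} (Definition \ref{def:symbol}).

\begin{theorem}\label{thm:main}
Let $a,b$ be letters, let $n\ge0$, and let $\mathcal{I}_\Delta$ be the ideal of $\{x_1=x_2\}$.
\begin{enumerate}
\item For every open $U\subset S\times S$ we have $\Ext^{<0}_U(ab,ba)=0$, and the symbol is an isomorphism
\[
\Hom_U(ab,ba)\cong\Gamma\big(S^{(n)}\times U,\ \mathcal{I}_\Delta^{\max(0,-\langle a,b\rangle)}\big).
\]
We write $\psi_{a,b}(g)$ for the morphism with symbol $g$.
\item Suppose $m=\langle a,b\rangle>0$. Then neither of $ab$ and $ba$ is a direct summand of the other. Every filtration of the cone of $\psi_{a,b}(1)$ by objects pushed forward from $\{x_1=x_2\}$ has at least $m$ steps.
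\item Let $g,h,g_{ij}$ be local functions on $S\times S$ with the vanishing required in \textup{(1)}. Unless $ab=f_{-k}e_k$, we have
\begin{equation}\label{eq:quad}
\psi_{b,a}(h)\,\psi_{a,b}(g)=gh\cdot\mathrm{id}_{ab}.
\end{equation}
For any three letters, with $\psi_i$ acting in positions $i,i+1$, we have
\begin{equation}\label{eq:braid}
\psi_1(g_{23})\psi_2(g_{13})\psi_1(g_{12})=\psi_2(g_{12})\psi_1(g_{13})\psi_2(g_{23})
\end{equation}
as morphisms $a_1a_2a_3\to a_3a_2a_1$. The two mates of $\psi_{a,b}(g)$ are $\psi_{b,a^*}(g)$ and $\psi_{b^*,a}(g)$.
\item Let $w'$ be a reordering of a word $w=a_1\cdots a_N$. A morphism $w\to w'$ of symbol $1$ exists if and only if $\langle a_i,a_j\rangle\ge0$ for every inverted pair $i<j$. In that case the product of the morphisms $\psi(1)$ along a reduced expression is such a morphism, and it does not depend on the reduced expression.
\end{enumerate}
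\end{theorem}

The transformations of \cite{N2,Z1} are the canonical isomorphisms where $x_1\ne x_2$, so they equal $\psi_{a,b}(1)$. If $S$ is projective, (1) says that they are unique up to a scalar, and that every morphism in the opposite direction is zero when $\langle a,b\rangle>0$. The exception in \eqref{eq:quad} is forced by Zhao's summand $\cO_\Delta[1]$.

Call a word \emph{clockwise} if it has the shape $f\cdots fe\cdots e$ or $e\cdots ef\cdots f$, with either block allowed to be empty, and $\langle a_i,a_j\rangle\ge0$ for all $i<j$. The two shapes extend the cases $m\ge0$ and $m\le0$ of Zhao's theorem to any number of letters. Let $\square^N$ be the Gray cube (Section \ref{sec:cube}).

\begin{theorem}\label{thm:cube}
For every clockwise word $a_1\cdots a_N$ there is a functor from $\square^N$ to the $(\infty,2)$-category of $\QCoh(S^N)$-linear categories. Its vertices are $\QCoh(\cM\times S^N)$, its edges in direction $i$ are $a_i$, and its $2$-faces are the morphisms $\psi_{a_i,a_j}(1)$. In particular, the $N!$ reorderings of the word form a diagram in the $\infty$-category of kernels, indexed by the weak Bruhat order.
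\end{theorem}

\begin{remark}
Theorem \ref{thm:cube} makes cones functorial. For example, let $H$ be the cone of $f_le_k\to e_kf_l$, which lifts a multiple of a Cartan generator. The cube of a clockwise word $f_le_ke_j$ gives a morphism $He_j\to e_jH$, and larger cubes give its compatibility with the other transformations.
\end{remark}

\begin{remark}
We do not give a presentation of all natural transformations between long words, and we do not compute the Grothendieck ring of an abstract $2$-category. For words which are not clockwise, we prove the relations only in the derived category.
\end{remark}

\subsection{Outline of the Proof}
A word is the pushforward of a line bundle from a space of paths of ideals. By Grothendieck duality, morphisms between two words are computed on the space of closed polygons formed by two such paths. For two letters this is Negu\c{t}'s smooth quadruple space $\fY$, and we find
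\[
\Hom(ab,ba)=H^0\big(\fY,\cO(\langle a,b\rangle\Delta_{\fY})\big)
\]
for a divisor $\Delta_{\fY}$. For three letters it is a space of hexagons. We show that it has only one component of top dimension, so \eqref{eq:braid} can be checked where the points are distinct.

For long words the polygon spaces have excess dimension and this method fails. We then work on the stack of zero-dimensional sheaves, where torus weights kill the groups that obstruct higher homotopies. This gives the cubes for words in the $e_k$. Every other clockwise word is reached by taking mates repeatedly.

\subsection{Heisenberg and Kac--Moody $2$-Categories}
Heisenberg $2$-categories were introduced by Khovanov \cite{Kh} and Cautis--Licata \cite{CL}. They model one pair of adjoint generators, while Theorem \ref{thm:main} involves all $e_k$ and $f_k$ together. Relations \eqref{eq:quad} and \eqref{eq:braid} resemble those of quiver Hecke algebras \cite{KL,R}, and passing to mixed crossings by mates follows Rouquier \cite{R}. Checking braid relations on a generic locus is a method of Springer theory; see \cite{BR}.

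\subsection{Categorified Hall Algebras}
We use the Hall category of Porta--Sala \cite{PS} and its action on torsion-free sheaves \cite{DPS}. The weight argument of Section \ref{sec:hall} is of the kind used for semiorthogonal decompositions by Halpern-Leistner \cite{HL} and P\u{a}durariu \cite{P}. Cautis \cite{C} constructed renormalized $r$-matrices in Hall categories of quivers. Bezrukavnikov--Losev--Ma \cite{BLM} constructed symmetric group actions on powers of the generators of an elliptic Hall category. These two works concern positive halves.

\subsection{The Organization of the Paper}
The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:cube}. The remaining sections prepare for this.
\begin{description}
\item[Section \ref{sec:words}] words, symbols and adjoints;
\item[Section \ref{sec:polygon}] the geometry of squares and hexagons of ideals;
\item[Section \ref{sec:hall}] morphisms in the categorified Hall algebra.
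\end{description}

\section{Nested Hilbert Schemes and Words}\label{sec:words}
In this section we fix notation and define the symbol. All functors are derived. From now on we drop the shift $[1]$ from $f_k$; this shifts all orderings of a word by the same amount. For $n<0$, both $S^{[n]}$ and $S^{(n)}$ are empty.

\subsection{Nested Hilbert Schemes}
Write $J\subset_x I$ if $J\subset I$ and $I/J\cong\mathbb{C}_x$. The scheme $S^{[n,n+1]}$ of such pairs is smooth of dimension $2n+2$, and $\cL$ has fiber $I/J$. It is the blow-up of $S^{[n]}\times S$ along the universal subscheme. The exceptional divisor $E$ is irreducible, and $\cL=\cO(-E)$ \cite{ES}. The map to $S^{[n+1]}$ is \'etale outside $E$ and simply ramified along $E$. Hence the Jacobians give isomorphisms
\begin{equation}\label{eq:can}
\omega_{S^{[n,n+1]}/S^{[n]}\times S}\cong\cL^{-1}\cong\omega_{S^{[n,n+1]}/S^{[n+1]}}.
\end{equation}
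We also recall that $\omega_{S^{[n]}}$ is pulled back from $S^{(n)}$.

\begin{lemma}\label{lem:mu}
Put $\mu(I)=\dim I\otimes\mathbb{C}_x$.
\begin{enumerate}
\item The pairs $(I,x)\in S^{[n]}\times S$ with $\mu(I)=\mu$ form a locus of dimension at most $2n+2-\mu(\mu-1)$.
\item For such a pair, the ideals $J\subset_xI$ form a $\PP^{\mu-1}$, and the ideals $K\supset_xI$ form a $\PP^{\mu-2}$.
\item If $J\subset_xI$, then $|\mu(I)-\mu(J)|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. Near $(I,x)$ the universal ideal is resolved by a $\mu\times(\mu-1)$ matrix, whose zero locus is the locus in (1). By the Hilbert--Burch theorem, adding $\epsilon$ times any constant matrix to the matrix of $I$ at $x$ gives a first-order deformation of $I$. So the entries have independent differentials, which proves (1). The same resolution gives $\dim\Ext^1(\mathbb{C}_x,I)=\mu-1$, and (2) follows. Part (3) follows from the exact sequence
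\[
\mathrm{Tor}_1(\mathbb{C}_x,\mathbb{C}_x)=\mathbb{C}^2\to J\otimes\mathbb{C}_x\to I\otimes\mathbb{C}_x\to\mathbb{C}\to0.\qedhere
\]
\end{proof}

\subsection{Words and Symbols}
Put $T=S^N$, and let $T^\circ\subset T$ be the locus of distinct points. We compose kernels on $\cM\times\cM\times T$ fiberwise over $T$, the rightmost letter acting first. We allow words of length less than $N$; their letters are attached to distinct coordinates of $T$.

Let $B$ be the product of $T$ with the source and target Hilbert schemes of a word $w$. By base change,
\[
w=\beta_*\cA_w,\qquad\beta:\fZ_w\to B.
\]
Here $\fZ_w$ is a derived fiber product of nested Hilbert schemes. It parametrizes paths of ideals with one edge for each letter. The line bundle $\cA_w$ is the product of $\cL^k$ over the edges $e_k$ and of $\cL^{k-1}$ over the edges $f_k$. The map $\beta$ is proper, and $\fZ_w$ is quasi-smooth of virtual dimension
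\[
d=2n+2N.
\]
Its dualizing complex is $K_w[d]$. By \eqref{eq:can}, the line bundle $K_w$ is the product of $\cL^{-1}$ over all edges, up to line bundles pulled back from $T$ and from symmetric products.

We will use \emph{factorization}: for disjoint analytic open sets $V_1,V_2\subset S$ we have $\cM(V_1\sqcup V_2)=\cM(V_1)\times\cM(V_2)$, and likewise for any moduli space of diagrams of ideals.

Over $T^\circ$, a path is the same as an ideal $I\in S^{[n]}$ together with one quotient $I\to\mathbb{C}_{x_i}$, up to scale, for each letter. By factorization the space $\fZ^\circ$ of these data is smooth of dimension $d$, so the derived structure on it is trivial. It is closed in $B|_{T^\circ}$, and neither it nor its line bundle depends on the order of the letters. This gives the \emph{canonical isomorphism} $w\cong w'$ over $T^\circ$ for every reordering $w'$. The map $\fZ^\circ\to S^{(n)}\times T^\circ$ is proper with connected fibers, and birational.

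\begin{definition}\label{def:symbol}
Over $U\cap T^\circ$, a morphism $\phi\in\Hom_U(w,w')$ is the canonical isomorphism multiplied by a function on $\fZ^\circ$. By normality, this function descends to $S^{(n)}\times(U\cap T^\circ)$ and extends to $S^{(n)}\times U$. The extension is the \emph{symbol} of $\phi$.
\end{definition}

Symbols multiply under composition. A symbol pulled back from $T$ is unchanged when further letters are added on both sides of the words.

\subsection{Adjoints}
Regard the letters as $\QCoh(S)$-linear endofunctors of $\QCoh(\cM\times S)$. Grothendieck duality and \eqref{eq:can} give adjunctions
\begin{equation}\label{eq:adj}
f_{-k}\ \dashv\ e_k\ \dashv\ f_{-k}\otimes\omega_S^{-1}[-2].
\end{equation}
They are compatible with factorization, because Jacobians and trace maps are. The \emph{mates} of $\phi:ab\to ba$ are
\[
ba^R\to a^Raba^R\xrightarrow{\phi}a^Rbaa^R\to a^Rb,\qquad
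b^La\to b^Labb^L\xrightarrow{\phi}b^Lbab^L\to ab^L,
\]
where $a^R$ is the right adjoint of $a$ and $b^L$ the left adjoint of $b$. After cancelling the twists, they are morphisms $ba^*\to a^*b$ and $b^*a\to ab^*$. Note that
\begin{equation}\label{eq:rot}
\langle b,a^*\rangle=\langle a,b\rangle=\langle b^*,a\rangle.
\end{equation}

\section{The Polygon Moduli Spaces}\label{sec:polygon}
For two orderings $w,w'$ of the same letters, let $\fP(w,w')$ be the classical scheme underlying $\fZ_w\times_B\fZ_{w'}$. It parametrizes closed polygons of ideals. In this section we express morphisms through $\fP(w,w')$, and study this scheme for two and three letters.

\subsection{A Formula for Morphisms}
\begin{lemma}\label{lem:hom}
Let $\fP=\fP(w,w')|_U$ have dimension at most $d$. Let $\omega_\fP$ be the cohomology sheaf in degree $-d$ of its dualizing complex, and put $\cN=\cA_w^{-1}\otimes\cA_{w'}\otimes K_{w'}^{-1}$. Then $\Ext_U^{<0}(w,w')=0$ and
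\[
\Hom_U(w,w')=H^0(\fP,\omega_\fP\otimes\cN),
\]
linearly over $\cO_B$ and compatibly with restriction to open subsets of $B$. If the part of $\fP$ outside $T^\circ$ has dimension less than $d$, then a morphism is determined by its symbol.
\end{lemma}
\begin{proof}
Let $\widetilde\fP$ be the derived fiber product and $\beta':\fZ_{w'}\to B$ the projection. Duality and base change give
\[
\RHom_U(w,w')=R\Gamma(\cA_w^{-1}\otimes\beta^!\beta'_*\cA_{w'})=R\Gamma(\widetilde\fP,\omega^\bullet_{\widetilde\fP}\otimes\cN)[-d].
\]
The Grothendieck dual of a coherent sheaf with support of dimension at most $d$ lies in degrees $\ge-d$. Apply this to the cohomology sheaves of $\cO_{\widetilde\fP}$, which lie in degrees $\le0$. We find that $\omega^\bullet_{\widetilde\fP}[-d]$ lies in degrees $\ge0$, with $\omega_\fP$ in degree $0$. This proves the formula. The last claim holds because the associated points of $\omega_\fP$ are generic points of $d$-dimensional components.
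\end{proof}

\subsection{The Geometry of Squares}
Let $\fY$ be the scheme of diagrams
\[
\begin{tikzcd}[row sep=small]
&I_{n+1}\ar[rd,hook,"x_2"]&\\
I_{n+2}\ar[ru,hook,"x_1"]\ar[rd,hook,swap,"x_2"]&&I_n\\
&I'_{n+1}\ar[ru,hook,swap,"x_1"]&
\end{tikzcd}
\]
where the subscripts of the ideals are their colengths. For every pair of letters we have $\fP(ab,ba)=\fY$; the types of the letters only decide which corner is the source. Let $\Delta_\fY$ be the locus where $I_{n+1}=I'_{n+1}$ and $x_1=x_2$.

\begin{theorem}[Negu\c{t} \cite{N2}; see also Sections 3.2 and 5.1 of \cite{Z1}]\label{thm:Y}
The scheme $\fY$ is smooth of dimension $2n+4$, and $\Delta_\fY$ is a smooth divisor. For $n=0$, the scheme $\fY$ is the blow-up of $S\times S$ along the diagonal, with exceptional divisor $\Delta_\fY$.
\end{theorem}

\begin{lemma}\label{lem:codim}
The locus $\{x_1=x_2\}\setminus\Delta_\fY$ has codimension at least $2$ in $\fY$.
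\end{lemma}
\begin{proof}
On this locus $I_{n+2}=I_{n+1}\cap I'_{n+1}$. With $\mu=\mu(I_n)$, Lemma \ref{lem:mu} bounds its dimension by $2n+2-\mu(\mu-1)+2(\mu-1)\le2n+2$.
\end{proof}

\subsection{The Geometry of Hexagons}
\begin{proposition}\label{prop:hex}
For any three letters and any integer $n$, the part of $\fP(a_1a_2a_3,a_3a_2a_1)$ where $x_1,x_2,x_3$ are not distinct has dimension at most $2n+5$.
\end{proposition}
\begin{proof}
Opposite edges of the hexagon carry the same point. Suppose that exactly two of the points coincide. By factorization, the space is then locally a product of a space $\fY$ and a nested Hilbert scheme, of total dimension $2n+6$. By Theorem \ref{thm:Y} and Lemma \ref{lem:codim}, the coincidence has positive codimension.

Now let $x_1=x_2=x_3=x$. The hexagon has one of two shapes, and we count parameters with Lemma \ref{lem:mu}.

\emph{First shape.} It consists of two chains $I_0\supset I_1\supset I_2\supset I_3$ with the same ends, where $I_0$ has colength $n$. We claim that a single chain moves in dimension at most $2n+4$. Put $\nu=\mu(I_1)$ and $\mu=\mu(I_2)$. If $\mu\le\nu$, choose $(I_1,x),I_0,I_2,I_3$ in this order. This gives at most
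\[
2n+4-\nu(\nu-1)+(\nu-2)+2(\nu-1)=2n+4\nu-\nu^2\le2n+4.
\]
If $\mu=\nu+1$, choose $(I_2,x),I_3,I_1,I_0$. This gives at most
\[
2n+6-\mu(\mu-1)+(\mu-1)+(\mu-2)+(\mu-3)=2n+4\mu-\mu^2\le2n+4.
\]

If $I_0/I_3$ is not killed by the maximal ideal of $x$, the second chain lies in the Springer fiber of a nonzero nilpotent $3\times3$ matrix. This fiber has dimension at most $1$, so the total is at most $2n+5$. Otherwise put $\mu=\mu(I_0)\ge3$. We choose $(I_0,x)$, a three-dimensional quotient of $I_0\otimes\mathbb{C}_x$, and two flags in it. This gives at most
\[
2n+2-\mu(\mu-1)+3(\mu-3)+6\le2n+2.
\]

\emph{Second shape.} It consists of ideals $I_1,I_2,I_3$ of colength $n+1$ and ideals $J_{ij}\subset I_i\cap I_j$ of colength $n+2$. If $I_i\ne I_j$, then $J_{ij}=I_i\cap I_j$.

Suppose that two of the $I_i$ agree, say $I_1=I_2$, and put $\nu=\mu(I_1)$. If $I_3=I_1$, choose the three $J_{ij}$ inside $I_1$. If $I_3\neq I_1$, choose $J_{12}$ and $J_{13}=J_{23}$ inside $I_1$, and then $I_3\supset J_{13}$. The last choice has $\mu(J_{13})-2\le\nu-1$ parameters. In both cases the total is at most
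\[
2n+4-\nu(\nu-1)+3(\nu-1)\le2n+5.
\]

Suppose that the $I_i$ are distinct. If all $J_{ij}$ equal one ideal $J$, the total is at most $2n+6-\mu(\mu-1)+3(\mu-2)\le2n+4$, where $\mu=\mu(J)$. Otherwise, say $J_{13}\ne J_{23}$. Then $I_3=J_{13}+J_{23}$ lies in $K=I_1+I_2$, which has colength $n$. The hexagon is determined by $(K,x)$ and the three $I_i\subset_xK$. The total is at most $2n+2-\mu(\mu-1)+3(\mu-1)\le2n+3$, where $\mu=\mu(K)$.
\end{proof}

\begin{remark}
There is no such estimate for long words. The chains of homogeneous ideals from $\mathbb{C}[x,y]$ to $(x,y)^k$ have length of order $k^2$, and move in a family of dimension of order $k^3$.
\end{remark}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section we first prove a slightly stronger form of part (1), then the quadratic relation, and then the rest of the theorem.

\subsection{Exchanging Two Letters}
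\begin{proposition}\label{prop:two}
Let $n\ge0$. Suppose that $a_i$ precedes $a_j$ in $w$ and follows it in $w'$. Let $U\subset T$ be an open set on which the points attached to the letters are distinct, except that $x_i=x_j$ is allowed. Then $\Ext_U^{<0}(w,w')=0$, and the symbol identifies $\Hom_U(w,w')$ with the functions on $S^{(n)}\times U$ which vanish to order at least $-\langle a_i,a_j\rangle$ along $\{x_i=x_j\}$.
\end{proposition}
\begin{proof}
Let $U_0$ be the largest such open set, and put $\fP=\fP(w,w')|_{U_0}$. A point of $\fP$ over $U_0$ is a square in $\fY$, together with a quotient of length one of $I_n$ for each remaining letter. Let $D$ be the preimage of $\Delta_\fY$. By factorization and Theorem \ref{thm:Y}, $\fP$ is smooth of dimension $d$ and $D$ is a smooth divisor. By Lemma \ref{lem:codim}, the rest of the locus $x_i=x_j$ has codimension at least $2$. The divisor $D$ is connected, since it maps to $S^{[n]}\times\{x_i=x_j\}$ by a tower of proper surjections whose fibers are projective spaces.

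Thus $\fP\to S^{(n)}\times U_0$ is proper and birational, and $D$ is the only prime divisor outside $T^\circ$. Where $I_n$ is reduced and its points differ from the $x_l$, this map is the blow-up of $\{x_i=x_j\}$. The canonical isomorphism trivializes $\omega_\fP\otimes\cN$ over $T^\circ$. It therefore identifies this line bundle with $\cO(cD)$ for some integer $c$.

Let $C\cong\PP^1$ be a general exceptional fiber. Both $\cO(D)$ and $\omega_\fP$ have degree $-1$ on $C$. The bundle $\cL$ has degree $1$ on $C$ for the two edges at $I_{n+2}$, and degree $0$ for all other edges. So the degrees on $C$ are as follows:
\[
\begin{array}{c|ccc|c}
(a_i,a_j)&\cA_w&\cA_{w'}&K_{w'}^{-1}&\omega_\fP\otimes\cN\\\hline
(e_k,e_l)&k&l&1&l-k\\
(f_k,f_l)&l-1&k-1&1&k-l\\
(f_l,e_k)&k+l-1&0&0&-k-l\\
(e_k,f_l)&0&k+l-1&2&k+l
\end{array}
\]
Hence $c=\langle a_i,a_j\rangle$. By Lemma \ref{lem:hom}, negative Ext groups vanish and
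\[
\Hom_U(w,w')=H^0(\fP|_U,\cO(cD)).
\]
A section of $\cO(cD)$ is a rational function which is regular outside $D$. As in Definition \ref{def:symbol}, it is regular on $S^{(n)}\times U$. Its order along $D$ is its order of vanishing along $\{x_i=x_j\}$, which proves the proposition.
\end{proof}

For $n<0$ one of $ab$ and $ba$ is zero, and we put $\psi_{a,b}(g)=0$.

\subsection{The Quadratic Relation}
\begin{proposition}\label{prop:quad}
Relation \eqref{eq:quad} holds unless $ab=f_{-k}e_k$.
\end{proposition}
\begin{proof}
Let $\phi$ be the difference of the two sides; its symbol is zero. We study the locus $x_1=x_2=x$ in $\fP=\fP(ab,ab)$, with $d=2n+4$.

Suppose that the letters have the same type, or that they have different types and the end ideals $I,I'$ are distinct. Then the polygon is determined by a point of $\fY$ with $x_1=x_2$; in the second case the other corners are $I\cap I'$ and $I+I'$. These polygons move in dimension less than $d$.

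Suppose that $I=I'$, and put $\mu=\mu(I)$. For $ab=e_kf_l$ the dimension is at most $2n+4-\mu(\mu-1)+2(\mu-2)<d$. Lemma \ref{lem:hom} now gives $\phi=0$, except when $ab=f_le_k$.

Let $ab=f_le_k$, with $m=k+l\ne0$. The locus $I=I'$ has dimension at most $d-(\mu-1)(\mu-2)$. So Lemma \ref{lem:hom} applies, and there are two further components $\fP_1,\fP_2$ of dimension $d$, corresponding to $\mu=1,2$. Near a general point of the image of $\fP_1$ in $B$, factorization shows that $ba=0$ and that $ab$ is a line bundle on the diagonal. Since $m\ne0$, the function $gh$ vanishes on the diagonal, so $\phi$ vanishes there. Hence $\phi$ is a section of $\omega_\fP\otimes\cN$ supported on $\fP_2$.

The scheme $\fP$ is generically reduced along $\fP_2$. To see this, we may assume by factorization that $n=0$ and $S=\mathbb{A}^2$. A point of $S^{[1,2]}$ is then a center $z$, a line $\ell$ and a vector $t\in\ell$, the two points being $z\pm t$. A path in $\fZ_{ab}$ has one line and two vectors $t,t'$, and its image in $B$ records $z,t,t'$. A point of $\fP$ thus has two lines, each containing $t$ and $t'$. Where the lines differ, this forces $t=t'=0$ scheme-theoretically.

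So $\phi$ is a section of $\omega_{\fP_2}\otimes\cN$. A general fiber of $\fP_2$ over $(I,x)$ is $\PP^1\times\PP^1$. On it this sheaf has bidegree
\[
(-2,-2)+(1-m,0)+(0,m-1)+(0,2)=(-m-1,m-1),
\]
so it has no nonzero sections. Hence $\phi=0$.
\end{proof}

\subsection{The Remaining Statements}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:two} for $N=2$.

(2) Every morphism $ba\to ab$ has symbol in $\mathcal{I}_\Delta^m$. So the identity of neither word factors through the other. Suppose that the cone has a filtration with $s$ steps as in the statement. Choose an affine open $U$ meeting the diagonal, and a function $g$ on $U$ vanishing to order exactly $1$ along it. Then $g$ acts by zero on each graded piece, so $g^s$ acts by zero on the cone. Therefore $g^s\cdot\mathrm{id}_{ba}=\psi_{a,b}(1)\circ\rho$ for some $\rho\in\Hom_U(ba,ab)$. The symbol of $\rho$ is $g^s$, and (1) gives $s\ge m$.

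(3) Relation \eqref{eq:quad} is Proposition \ref{prop:quad}. Both sides of \eqref{eq:braid} have symbol $g_{12}g_{13}g_{23}$. They agree by Lemma \ref{lem:hom} and Proposition \ref{prop:hex}.

Taking mates is linear over functions on $S\times S$. By (1), it is thus enough to show that over $T^\circ$ the mates of the canonical isomorphism are canonical. By factorization, $a$ and its adjoints act locally on the first factor of a product $\cM(V_1)\times\cM(V_2)$, and $b$ and its adjoints act on the second. The canonical isomorphism is then the interchange of functors acting on different factors. By the triangle identities, the mates of an interchange are again interchanges.

(4) Necessity follows by applying Proposition \ref{prop:two} to each inverted pair. Conversely, a reduced expression exchanges each inverted pair once, starting from its order in $w$, and exchanges no other pair. So all the factors $\psi(1)$ exist, and their product has symbol $1$. Factors in disjoint positions commute, and adjacent ones satisfy \eqref{eq:braid}. By Matsumoto's theorem the product does not depend on the reduced expression.
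\end{proof}

\section{Morphisms in the Categorified Hall Algebra}\label{sec:hall}
In this section we lift the words in the $e_k$ to a Hall category. There a morphism out of a clockwise word is determined over $T^\circ$, together with all higher homotopies (Proposition \ref{prop:red}). All stacks and fiber products are derived, and $\Map$ denotes mapping spaces.

\subsection{The Hall Category}
Choose a smooth projective surface $\bar S\supset S$. Let $\fC=\bigsqcup_r\fC_r$ be the stack of zero-dimensional sheaves on $\bar S$ supported in $S$, graded by length. The stack $\fC_1$ is the product of $B\Gm$ and a derived scheme whose classical truncation is $S$.

The stacks $\mathfrak{S}_j$ of such sheaves with a $j$-step filtration form a $2$-Segal object \cite{PS}. A $2$-Segal object is an algebra in correspondences, and a relative $2$-Segal object is a module over it \cite{St,Go}. The functor $\QCoh$ is lax monoidal on correspondences whose pushforward leg is schematic and quasi-compact \cite{GR}. Hence $\QCoh(\fC\times T)$ is monoidal under convolution over $T$. We write the subsheaf on the left.

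For a letter $e_k$ attached to $x_i$, we also write $e_k$ for the pushforward of $L^k$ along
\begin{equation}\label{eq:point}
T\times B\Gm\to\fC_1\times T,\qquad(x,L)\mapsto(L\otimes\cO_{x_i},x).
\end{equation}
A word $w=e_{k_1}\cdots e_{k_r}$ is then the pushforward of $L_1^{k_1}\cdots L_r^{k_r}$ along a proper map $\mathrm{Fl}_w\to\fC_r\times T$. Here $\mathrm{Fl}_w$ parametrizes flags $0=Q_0\subset\dots\subset Q_r$, where $G_s=Q_s/Q_{s-1}$ is $L_s$ placed at the point of the $s$-th letter. Put $\cT=T\times B\Gm^r$. The map $\mathrm{Fl}_w\to\cT$ is a tower of total spaces of the complexes $\RHom(G_t,Q_{t-1})[1]$. It is quasi-smooth of virtual relative dimension $0$.

\subsection{A Vanishing Theorem}
\begin{proposition}\label{prop:hall}
Let $k_1\ge\dots\ge k_r$, and let $w'$ be any reordering of $w=e_{k_1}\cdots e_{k_r}$. Then $\Ext_U^{<0}(w,w')=0$ on $\fC\times U$ for every open $U\subset T$, and $U\mapsto\Hom_U(w,w')$ is a line bundle on $T$.
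\end{proposition}
\begin{proof}
We work over $U$. Let $\fX=\mathrm{Fl}_w\times_{\fC_r\times T}\mathrm{Fl}_{w'}$. As in Lemma \ref{lem:hom},
\begin{equation}\label{eq:steinberg}
\RHom_U(w,w')=R\Gamma(\fX,\omega^\bullet_\fX\otimes\cN)[-\dim\cT].
\end{equation}
Here $\omega^\bullet_\fX$ is the ind-coherent dualizing complex, and $\cN$ is defined by the same formula from the line bundles on the two flag stacks.

\emph{Step 1: the strata.} Stratify $\fX$ by the relative position $\tau$ of the two flags $Q_\bullet,Q'_\bullet$ in the vector space $\Gamma(Q_r)$. Let $\fX_\tau$ be the derived stack in which the two flags come from a bifiltration, whose bigraded pieces are $G_s$ in position $(s,\tau(s))$ and zero elsewhere. On classical truncations, $\fX_\tau\to\fX$ is the inclusion of the stratum $\tau$, since there the bifiltration is given by the intersections $Q_s\cap Q'_t$. So it is a locally closed immersion. Put
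\[
R_\tau=\{(s,t):s<t,\ \tau(s)<\tau(t)\}.
\]

The tangent complex $\RHom(Q_r,Q_r)[1]$ of $\fC_r$ is filtered by the complexes $\RHom(G_s,G_t)[1]$. Deformations with the first flag give the pieces with $t\le s$. Deformations with the second flag give those with $\tau(t)\le\tau(s)$. Deformations with the bifiltration give those satisfying both conditions. The normal complex $\mathcal{V}=\mathbb{T}_{\fX_\tau/\fX}[1]$ is formed by the pieces satisfying neither, shifted by $[-1]$. Prescribing the graded pieces as in \eqref{eq:point} is a base change and does not alter $\mathcal{V}$. Thus $\mathcal{V}$ is filtered by
\begin{equation}\label{eq:normal}
\RHom(G_s,G_t),\qquad(s,t)\in R_\tau.
\end{equation}

The part of $\omega^\bullet_\fX$ supported along the stratum has an exhaustive increasing filtration with graded pieces $\omega^\bullet_{\fX_\tau}\otimes\Sym^p\mathcal{V}$, $p\ge0$ \cite[Vol.~II, Chapter 9, \S5]{GR}. Global sections commute with colimits on these stacks \cite{DG}, so we may use this filtration to compute the contribution of the stratum to \eqref{eq:steinberg}.

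\emph{Step 2: the weights.} Taking graded pieces gives a map
\[
\rho:\fX_\tau\to\mathfrak{B}_\tau=\cT\times_{\fC_1^r\times T}\cT,
\]
where the two lists of graded pieces are matched by $\tau$. A bifiltered sheaf is built by attaching $G_t$ to $Q_{t-1}\cap Q'_{\tau(t)}$ for $t=1,\dots,r$. So $\rho$ is a tower of total spaces of complexes filtered by $\RHom(G_t,G_s)[1]$, $(s,t)\in R_\tau$. It is quasi-smooth of virtual relative dimension $0$, and $\rho_*\cO$ is filtered by tensor products of symmetric powers of
\begin{equation}\label{eq:functions}
(\RHom(G_t,G_s)[1])^\vee,\qquad(s,t)\in R_\tau.
\end{equation}

The stack $\mathfrak{B}_\tau$ is the product of a derived scheme and $B\Gm^r$. Let $\epsilon_s$ be the weight of $L_s$. The complexes \eqref{eq:normal} and \eqref{eq:functions} both have weight $\epsilon_t-\epsilon_s$ with $s<t$. Every $\RHom(G_s,G_t)$ has rank $0$, so its determinant has weight $0$. By the projection formula, the $p$-th graded piece of Step 1 therefore contributes
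\[
R\Gamma\big(\mathfrak{B}_\tau,\ \omega^\bullet_{\mathfrak{B}_\tau}[-\dim\cT]\otimes\Lambda\otimes\rho_*\Sym^p\mathcal{V}\big).
\]
Here $\Lambda$ is a line bundle of weight $\lambda'-\lambda$, where $\lambda=(k_1,\dots,k_r)$ and $\lambda'$ is a permutation of $\lambda$.

Only weight $0$ contributes. This requires $\lambda-\lambda'$ to be a sum of vectors $\epsilon_t-\epsilon_s$ with $s<t$. All initial partial sums of the coordinates of $\lambda-\lambda'$ are nonnegative, because $\lambda$ is nonincreasing. A nonempty sum of the vectors $\epsilon_t-\epsilon_s$ has a negative initial partial sum. So the stratum contributes $0$ unless $\lambda'=\lambda$, and in that case it contributes
\begin{equation}\label{eq:fixed}
R\Gamma\big(\mathfrak{B}_\tau,\ \omega^\bullet_{\mathfrak{B}_\tau}[-\dim\cT]\otimes\Lambda\big).
\end{equation}

\emph{Step 3: the degrees.} The projection $\mathfrak{B}_\tau\to\cT$ is a closed immersion. Its classical image is the polydiagonal on which the points matched by $\tau$ agree. If this has codimension $c$, then \eqref{eq:fixed} lies in degrees $\ge c$, by the argument of Lemma \ref{lem:hom}.

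Exactly one $\tau$ matches each letter of $w$ with the same letter of $w'$, attached to the same coordinate. For this $\tau$ we have $\lambda'=\lambda$, the classical truncation of $\mathfrak{B}_\tau$ is $\cT$, and $H^0$ of \eqref{eq:fixed} is the space of sections of a line bundle on $T$. For every other $\tau$ we have $c\ge2$. These strata do not affect the cohomology of \eqref{eq:steinberg} in degrees $\le0$.
\end{proof}

\subsection{Fixing the Determinant}
The Hilbert scheme parametrizes sheaves with fixed determinant, so we have to modify the Hall category before it acts. Let $\Pic$ be the derived Picard stack of $\bar S$. The determinant is a map from $\mathfrak{S}_\bullet$ to the bar construction of $\Pic$ \cite{STV,He}. Let $\mathfrak{S}^0_\bullet$ be its fiber, and put $\fC^0=\mathfrak{S}^0_1$. Thus $\mathfrak{S}_j^0$ parametrizes filtered sheaves with a trivialized determinant on each graded piece.

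Let $\mathfrak{M}_j$ be the stack of chains $F_0\subset\dots\subset F_j$ of rank one torsion-free sheaves on $\bar S$, locally free outside $S$, with quotients in $\fC$ and with each $\det F_i$ trivialized. Then $\mathfrak{M}_0=\cM$. Indeed this holds for the classical truncation, and the tangent complex, which is the trace-free part of $\RHom(F,F)[1]$, lies in degree $0$.

Without the trivializations, these chains form a relative $2$-Segal object over $\mathfrak{S}_\bullet$ \cite{DPS}. The Segal conditions are preserved by fiber products. So $\mathfrak{S}^0_\bullet$ is $2$-Segal, and $\mathfrak{M}_\bullet\to\mathfrak{S}^0_\bullet$ is relative $2$-Segal. Hence
\[
\cH_U=\QCoh(\fC^0\times U)
\]
is a monoidal $\infty$-category which acts on $\QCoh(\cM\times U)$, linearly over $\QCoh(U)$.

The determinant of the family $L\otimes\cO_{x_i}$ in \eqref{eq:point} is trivialized outside codimension $2$, hence everywhere. This lifts $e_k$ to $\cH_T$. The lift acts through the derived projectivization of the universal ideal. This has the expected dimension and equals $S^{[n,n+1]}$, so the lift acts by the kernel $e_k$.

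Let $\pi:\fC^0\to\fC$ be the forgetful map. A word $w$ in $\cH_T$ is pushed forward from the same stack $\mathrm{Fl}_w$ as before, so $\pi_*w$ is the word studied in Proposition \ref{prop:hall}.

\begin{proposition}\label{prop:red}
Let $w$ be a clockwise word in the letters $e_k$, and $w'$ any reordering. Then restriction is an equivalence
\[
\Map_{\cH_T}(w,w')\xrightarrow{\ \sim\ }\Map_{\cH_{T^\circ}}(w,w').
\]
\end{proposition}
\begin{proof}
The complement of $T^\circ$ has codimension $2$. So Proposition \ref{prop:hall} gives the statement for $\pi_*w$ and $\pi_*w'$.

The map $\pi$ is affine, and $\fC^0\times_\fC\fC^0=\fC^0\times G$, where $G=\mathrm{pt}\times_{\Pic}\mathrm{pt}$ is an affine derived scheme. The bar resolution of $w$ by the objects $(\pi^*\pi_*)^{p+1}w$ gives
\[
\Map(w,w')=\lim_{[p]}\Map\big(\cO(G)^{\otimes p}\otimes\pi_*w,\ \pi_*w'\big).
\]
Since $\cO(G)$ lies in degrees $\le0$, each term depends only on the truncation of $\RHom(\pi_*w,\pi_*w')$ to degrees $\le0$. So restriction to $T^\circ$ is an equivalence on each term, and hence on the limit.
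\end{proof}

\section{The Proof of Theorem \ref{thm:cube}}\label{sec:cube}
In this section we extend a cube from $T^\circ$ to $T$, and then rotate it by mates.

\subsection{Gray Cubes}
The Gray cube $\square^N$ is the $N$-th Gray tensor power of the arrow category. It is the following strict $2$-category \cite{CM}; see \cite{LR} for the comparison of the models of the Gray product. Its objects are the subsets of $\{1,\dots,N\}$. The morphisms from $A$ to $A'\supset A$ are the orderings of $A'\setminus A$. They form a poset under the weak Bruhat order, and they compose by concatenation. We write composites from right to left, so that the increasing word is minimal and the decreasing word is maximal.

An \emph{$N$-cube} in an $(\infty,2)$-category $\mathbf{C}$ is a functor $\square^N\to\mathbf{C}$. We use two facts.

\begin{enumerate}
\item[(a)] An $N$-cube in $\mathbf{C}$ is an $(N-1)$-cube in the oplax arrow category $\Ar(\mathbf{C})$, whose objects are the edges in direction $1$. A morphism $a\to a'$ in $\Ar(\mathbf{C})$ is a triple $(u,v,a'u\to va)$. These triples form a comma category \cite[Proposition 3.3.1]{AHM}. So the space of maps between two of them is
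\begin{equation}\label{eq:comma}
\Map(u,u')\times_{\Map(a'u,\,v'a)}\Map(v,v').
\end{equation}
\item[(b)] Taking mates turns an oplax transformation whose components have right adjoints into a lax transformation whose components are these adjoints \cite[Theorem C]{AGH}. Apply this to transformations between $(N-1)$-cubes. A cube with edges $(a_1,\dots,a_N)$ then gives a cube with edges $(a_2,\dots,a_N,a_1^R)$. The $2$-faces involving $a_1$ are replaced by their mates, and the others are unchanged.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $\Phi:\mathbf{C}\to\mathbf{D}$ be a functor of $(\infty,2)$-categories, and let $X$ be an $N$-cube in $\mathbf{D}$ whose vertices and edges have been lifted to $\mathbf{C}$. For each face of dimension at least $2$, let $s$ and $t$ be the composites of the lifted edges along its minimal and maximal paths. Suppose that $\Map(s,t)\to\Map(\Phi s,\Phi t)$ is always an equivalence. Then $X$ lifts to $\mathbf{C}$, with the given vertices and edges.
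\end{lemma}
\begin{proof}
We use induction on $N$, for all $\Phi$ at once. The case $N\le1$ is trivial. By induction, lift the two $(N-1)$-dimensional faces transverse to direction $1$. By (a), we obtain an $(N-1)$-cube in
\[
\mathbf{E}=\Ar(\mathbf{D})\times_{\mathbf{D}\times\mathbf{D}}(\mathbf{C}\times\mathbf{C}),
\]
and we have to lift it along $\Ar(\mathbf{C})\to\mathbf{E}$. Its vertices are lifted by the given edges in direction $1$. Its edges lift by the hypothesis on $2$-faces.

The mapping spaces between $1$-morphisms of $\mathbf{E}$ are given by \eqref{eq:comma}, with the base replaced by $\Map(\Phi(a'u),\Phi(v'a))$. Take the two triples to be the minimal and maximal paths of a face. Then $a'u$ and $v'a$ are the minimal and maximal paths of the face of $X$ obtained by adding direction $1$. So the two bases are equivalent, and the induction hypothesis applies to $\Ar(\mathbf{C})\to\mathbf{E}$.
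\end{proof}

\subsection{The Construction of the Cubes}
\begin{proof}[Proof of Theorem \ref{thm:cube}]
We identify $\QCoh(T)$-linear colimit-preserving functors with kernels \cite{BFN}.

First let all letters have type $e$. Regard $\cH_T$ and $\cH_{T^\circ}$ as $(\infty,2)$-categories with one object. Over $T^\circ$ there are no extensions between the $G_s$. So the flag stack of a word of length $r$ is $T^\circ\times B\Gm^r$, and its map to $\fC^0\times T^\circ$ is a closed immersion which does not depend on the order of the letters.

Thus the words in $\cH_{T^\circ}$ are sheaves in degree $0$, and the mapping spaces between them are discrete. The canonical isomorphisms between reorderings are compatible with composition and concatenation. By discreteness they define an $N$-cube in $\cH_{T^\circ}$.

The minimal path of each face is a subword of $a_1\cdots a_N$, so it is clockwise. By Proposition \ref{prop:red} and Lemma \ref{lem:lift}, the cube lifts to $\cH_T$. The action of $\cH_T$ gives a cube with vertices $\QCoh(\cM\times T)$ and edges $a_i$. Its $2$-faces have symbol $1$, so they are the $\psi_{a_i,a_j}(1)$ by Proposition \ref{prop:two}.

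Next suppose that the theorem holds for $a_1\cdots a_N$. By (b), we obtain a cube with edges $(a_2,\dots,a_N,a_1^R)$. By \eqref{eq:adj}, $a_1^R=a_1^*\otimes\mathcal{J}$ for an invertible object $\mathcal{J}$ of $\QCoh(T)$. Tensor this cube over $\QCoh(T)$ with the commutative cube whose edges are $\mathcal{J}^{-1}$ in the last direction and $\cO_T$ in the others. The result has edges $(a_2,\dots,a_N,a_1^*)$. Its $2$-faces are the morphisms $\psi(1)$, by the statement on mates in Theorem \ref{thm:main}(3). So the theorem holds for the rotated word $a_2\cdots a_Na_1^*$.

Finally, the inverse rotation $a_1\cdots a_N\mapsto a_N^*a_1\cdots a_{N-1}$ preserves clockwise words, by \eqref{eq:rot}. After at most $2N$ steps it turns any clockwise word into a word in the $e_k$. Hence every clockwise word is obtained by rotations from the first case.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGH} F. Abell\'an, A. Gagna, R. Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, arXiv:2404.03971.
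\bibitem{AHM} F. Abell\'an, R. Haugseng, L. Martini, \emph{Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.
\bibitem{BFN} D. Ben-Zvi, J. Francis, D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).
\bibitem{BLM} R. Bezrukavnikov, I. Losev, X. Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.
\bibitem{BR} R. Bezrukavnikov, S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{CM} T. Campion, Y. Maehara, \emph{A model-independent Gray tensor product for $(\infty,2)$-categories}, arXiv:2304.05965.
\bibitem{C} S. Cautis, \emph{Abelian Hall categories}, arXiv:2508.04631.
\bibitem{CL} S. Cautis, A. Licata, \emph{Heisenberg categorification and Hilbert schemes}, Duke Math. J. 161 (2012).
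\bibitem{DPS} D.-E. Diaconescu, M. Porta, F. Sala, \emph{Cohomological Hall algebras, their categorification, and their representations via torsion pairs}, arXiv:2207.08926.
\bibitem{DG} V. Drinfeld, D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).
\bibitem{ES} G. Ellingsrud, S. A. Str\o mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{FT} B. Feigin, A. Tsymbaliuk, \emph{Equivariant $K$-theory of Hilbert schemes via shuffle algebra}, Kyoto J. Math. 51 (2011).
\bibitem{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry}, Vols. I and II, Amer. Math. Soc., 2017.
\bibitem{Go} J. G\"odicke, \emph{An $\infty$-category of $2$-Segal spaces}, arXiv:2407.13357.
\bibitem{HL} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.
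\bibitem{He} A. Heleodoro, \emph{Determinant map for the prestack of Tate objects}, arXiv:1907.00384.
\bibitem{Kh} M. Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. 225 (2014).
\bibitem{KL} M. Khovanov, A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).
\bibitem{LR} F. Loubaton, J. Ruit, \emph{On the squares functor and the Gaitsgory--Rozenblyum conjectures}, preprint, 2025.
\bibitem{N1} A. Negu\c{t}, \emph{Shuffle algebras associated to surfaces}, arXiv:1703.02027.
\bibitem{N2} A. Negu\c{t}, \emph{Hecke correspondences for smooth moduli spaces of sheaves}, arXiv:1804.03645.
\bibitem{P} T. P\u{a}durariu, \emph{Generators for categorical Hall algebras of surfaces}, Math. Z. 303 (2023).
\bibitem{PS} M. Porta, F. Sala, \emph{Two-dimensional categorified Hall algebras}, arXiv:1903.07253.
\bibitem{R} R. Rouquier, \emph{$2$-Kac--Moody algebras}, arXiv:0812.5023.
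\bibitem{SV} O. Schiffmann, E. Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$}, Duke Math. J. 162 (2013).
\bibitem{STV} T. Sch\"urg, B. To\"en, G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, arXiv:1102.1150.
\bibitem{St} W. Stern, \emph{$2$-Segal objects and algebras in spans}, arXiv:1905.06671.
\bibitem{Z1} Y. Zhao, \emph{A categorical quantum toroidal action on the Hilbert schemes}, arXiv:2009.11267.
\bibitem{Z2} Y. Zhao, \emph{Moduli space of sheaves and categorified commutator of functors}, arXiv:2112.12434.
\end{thebibliography}
\end{document}
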